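\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fpt}{\mathrm{fpt}}
\newcommand{\Acc}{\mathrm{Accum}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ord}{\operatorname{ord}}
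\newcommand{\up}[1]{\lceil #1 \rceil}
\newcommand{\down}[1]{\lfloor #1 \rfloor}
\newcommand{\eps}{\varepsilon}
\def\ge{\geqslant}
\def\le{\leqslant}

\title[Accumulation points of $F$-pure thresholds]{On accumulation points of $F$-pure thresholds with arbitrary denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blickle, Musta\c{t}\u{a} and Smith conjectured that an accumulation point of $F$-pure thresholds in dimension $d$ is an $F$-pure threshold in dimension $d-1$.
Sato showed that this fails in general and holds when the denominator is prime to $p$.
We prove that it holds for all denominators, with an exact converse, once boundaries with coefficients in $\Z[1/p]$ are allowed.
Without boundaries, we give a necessary and sufficient condition for a number to be an accumulation point, show that the condition is decidable, and make it explicit in all but finitely many cases for each numerator.
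We also prove an effective form of Sato's theorem, which extends to $F$-pure complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the limits of log canonical thresholds are governed by induction on the dimension.
Let $\TT_d$ consist of $0$ and the log canonical thresholds of hypersurface germs in smooth complex varieties of dimension $d$.
We write $\Acc(S)$ for the set of accumulation points of a set $S$ of real numbers.

\begin{thm}[\cite{dFM09}, \cite{Kol08}, \cite{dFEM10}]\label{char0}
For every $d\ge2$, we have $\Acc(\TT_d)=\TT_{d-1}\setminus\{1\}$.
\end{thm}

A version for singular pairs is proved in \cite{HMX14}.
In characteristic $p>0$, the corresponding invariant is the $F$-pure threshold of Takagi and Watanabe \cite{TW04}.
Let $\TT_{d,p}$ be the set of the numbers $\fpt(R;f)$, where $(R,\m)$ is a $d$-dimensional $F$-finite regular local ring of characteristic $p$ and $f\in\m$.

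\begin{conj}[\cite{BMS09}]\label{conj}
For every $d\ge2$, we have $\Acc(\TT_{d,p})\subseteq\TT_{d-1,p}$.
\end{conj}

After proving the ascending chain condition for $\TT_{d,p}$ in \cite{Sat19}, Sato obtained the following result.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{Sat20}}]\label{sato}
Conjecture \ref{conj} is false for $d=2$.
However, $\Acc(\TT_{d,p})\cap\Z_{(p)}\subseteq\TT_{d-1,p}$ for every $d\ge2$.
\end{thm}

Our first result removes the restriction on the denominator.
For $e\ge0$, let $\TT^{(e)}_{d,p}$ be the set of the numbers $\fpt(R,\D;f)$, where $R$ and $f$ are as above and $(R,\D)$ is a strongly $F$-regular pair such that $p^e\D$ is integral.
Then $\TT^{(0)}_{d,p}=\TT_{d,p}$.
We put $\TT^{(\infty)}_{d,p}:=\bigcup_e\TT^{(e)}_{d,p}$.

\begin{thm}[Theorem \ref{main}]\label{intro main}
For every $d\ge2$, we have
\[
\bigcup_{e\ge0}\Acc(\TT^{(e)}_{d,p})=\{0\}\cup\bigl(\TT^{(\infty)}_{d-1,p}\setminus\Z[1/p]\bigr).
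\]
In particular, $\Acc(\TT_{d,p})\subseteq\TT^{(\infty)}_{d-1,p}$.
\end{thm}

These boundaries produce no new thresholds in $\Z_{(p)}$.
Thus Theorem \ref{intro main} contains Sato's inclusion and turns it into an equality, apart from the point $1$ (Corollary \ref{Zp}).
They also account for the failure of Conjecture \ref{conj}: every element of $\TT^{(e)}_{d-1,p}\setminus\Z[1/p]$ which is at most $p^{-e}$ lies in $\Acc(\TT_{d,p})$ (Corollary \ref{absorb cor}).

We next characterize $\Acc(\TT_{d,p})$ itself.
An element $f\ne0$ with $F$-pure threshold $t$ is \emph{of vertical type} if there is $\delta>0$ such that $\m^{\up{\delta p^n}}f^{\up{p^nt}-1}\not\subseteq\m^{[p^n]}$ for all large $n$.
This is a reformulation of \cite[Definition 4.3]{Sat20}.

\begin{thm}[Theorem \ref{criterion}]\label{intro criterion}
For a real number $t>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $t\in\Acc(\TT_{d,p})$.
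\item[(ii)] $t\notin\Z[1/p]$, and $t$ is the $F$-pure threshold of a power series of vertical type in $d$ variables.
\item[(iii)] $t\notin\Z[1/p]$, and $\up{p^nt}/(p^n-1)\in\TT_{d,p}$ for every large $n$ with $p\nmid\up{p^nt}$.
\end{enumerate}
\end{thm}

The necessity of vertical type is due to Sato, who proved the converse for thresholds of not necessarily principal ideals \cite[Theorem 4.5]{Sat20}.
That $t\notin\Z[1/p]$ follows from \cite{BMS09}.
To obtain the converse for principal ideals and the sequence in (iii), we extend the perturbation that \cite[Proposition 3.1]{Sat20} applies to homogeneous polynomials.

The proof of Theorem \ref{sato} uses ultraproducts and gives no estimate.
By a different method, which slices along an approximate center of $F$-purity, we show that a single nearby threshold already forces the dimension to drop.

\begin{thm}[Theorem \ref{effective}]\label{intro effective}
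Let $d\ge2$, let $q>1$ be a power of $p$, and let $0<t<1$ satisfy $(q-1)t\in\Z$.
Put $N:=4q^{2d-2}$.
If $\TT_{d,p}$ meets the interval $(t,t+q^{-N}]$, then $t\in\TT_{d-1,p}$.
\end{thm}

We prove this, with a larger $N$, also when the ambient ring varies over all $F$-pure complete intersections of dimension $d$.
In \cite[Theorem 4.7]{Sat20} the ambient pair is fixed and strongly $F$-regular.

Finally, we ask which fractions satisfy the conditions of Theorem \ref{intro criterion}.
A number $0<t<1$ is \emph{admissible} if $p^nt-\up{p^nt}+1\ge t$ for all $n\ge0$.
This is the known necessary condition for being an $F$-pure threshold (\cite{BMS09}, \cite{Her12}).

\begin{thm}[Corollary \ref{explicit}]\label{intro explicit}
Let $t=a/D\in(0,1)$ be in lowest terms, and write $D=p^em$ with $p\nmid m$.
\begin{enumerate}
\item[(1)] Suppose that $D\ge pa^2$. Then $t\in\Acc(\TT_{2,p})$ if and only if $m>1$ and $a\le p^e$.
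\item[(2)] Suppose that $d\ge3$ and $a\le\up{1/t}^{\down{(d-1)/2}}$. Then $t\in\Acc(\TT_{d,p})$ if and only if $m>1$ and $t$ is admissible. In that case $t\in\TT_{d-1,p}$.
\end{enumerate}
\end{thm}

The inequality in (2) holds if $D\ge a^2$ or $d\ge2\log_2a+2$.
Hence, for fixed $p$ and $a$, only finitely many pairs $(d,t)$ with $d\ge2$ remain.
We do not obtain a closed formula for them.
The natural guess, that every element of $\TT_{d,p}\cap\TT^{(\infty)}_{d-1,p}$ outside $\Z[1/p]$ is an accumulation point, is false (Example \ref{example}).
Nevertheless, every case can be settled by a finite computation.

\begin{thm}[Theorem \ref{algorithm}]\label{intro algorithm}
There is an algorithm which, given $p$, $d$ and a rational number $t$, decides whether $t\in\Acc(\TT_{d,p})$.
\end{thm}

\begin{convention}
All rings are commutative, $F$-finite and of characteristic $p$.
The letter $k$ denotes an algebraically closed field, which may vary.
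The threshold of the zero element is $0$.
\end{convention}

\section{Preliminaries}

\subsection{Test ideals and $F$-thresholds}
Let $(R,\m)$ be a regular local ring with regular parameters $x_1,\dots,x_d$.
Let $F$ be the Frobenius action on $E:=H^d_\m(R)$, and let $\eps\in E$ be the class of $(x_1\cdots x_d)^{-1}$.
By the flatness of Frobenius, $\Ann(F^n\xi)=(\Ann\xi)^{[p^n]}$ for $\xi\in E$.

For an ideal $\fb$, let $\fb^{[1/p^n]}$ be the smallest ideal $J$ with $\fb\subseteq J^{[p^n]}$.
Thus
\begin{equation}\label{adjoint}
\fb^{[1/p^n]}\xi=0\iff\fb F^n\xi=0.
\end{equation}
Let $0\ne f\in\m$.
The \emph{test ideal} $\tau(f^\lambda)$ is $(f^{\up{\lambda p^n}})^{[1/p^n]}$ for $n\gg0$.
A number $\lambda>0$ is an \emph{$F$-jumping number} of $f$ if $\tau(f^\mu)\ne\tau(f^\lambda)$ for all $\mu<\lambda$.
For $0\ne\xi\in E$ we put
\[
c(f,\xi):=\inf\{j/p^n\mid f^jF^n\xi=0\}.
\]
This is the $F$-threshold of $f$ with respect to $\Ann\xi$.

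\begin{lem}[\cite{BMS08}, {\cite[Theorem 1.1 and Sections 2, 3]{BMS09}}]\label{basic}
The following hold.
\begin{enumerate}
\item[(1)] The $F$-jumping numbers of $f$ are rational and have no accumulation point. We write $\tau(f^{\lambda-})$ for $\tau(f^\mu)$ with $\mu$ slightly less than $\lambda$.
\item[(2)] Test ideals commute with localization, $\tau(f^{j/p^n})=(f^j)^{[1/p^n]}$, and $\tau(f^{\lambda+1})=f\tau(f^\lambda)$. If $\lambda$ is an $F$-jumping number, then so is $p\lambda$.
\item[(3)] $\tau(f^\lambda)\xi=0$ if and only if $\lambda\ge c(f,\xi)$. Hence $c(f,\xi)$ is an $F$-jumping number, and the smallest one is $\fpt(R;f)=c(f,\eps)\le1$.
\item[(4)] $f^jF^n\xi=0$ if and only if $j\ge p^nc(f,\xi)$. Hence $c(f,f^jF^n\xi)=p^nc(f,\xi)-j$ for smaller $j$.
\end{enumerate}
\end{lem}

\begin{lem}\label{nilpotent}
Let $0\ne u\in\m$, $q=p^b>1$, $U:=uF^b$ and $\sigma:=\tau(u^{\frac1{q-1}-})$.
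There is an integer $\rho$ such that, for every $\zeta\in E$,
\[
\sigma\zeta=0\iff U^\rho\zeta=0\iff U^i\zeta=0\text{ for some }i.
\]
\end{lem}

\begin{proof}
By \eqref{adjoint}, $U^i\zeta=0$ if and only if $\tau(u^{(1-q^{-i})/(q-1)})\zeta=0$.
This ideal equals $\sigma$ for all large $i$.
\end{proof}

An effective divisor $\D$ with $p^e\D$ integral has the form $p^{-e}\operatorname{div}(h)$.
For $n\ge e$, the test ideal of $(R,\D,f^{j/p^n})$ is $(h^{p^{n-e}}f^j)^{[1/p^n]}$.
So $(R,\D)$ is strongly $F$-regular if and only if $\xi:=hF^e\eps\ne0$, and then
\[
\fpt(R,\D;f)=p^{-e}c(f,\xi).
\]
Hence the non-zero elements of $\TT^{(e)}_{d,p}$ are the numbers $p^{-e}c(f,\xi)$ with $\m^{[p^e]}\xi=0$.

\subsection{Pole orders and expansions}\label{notation}
Completion and extension of a coefficient field do not change $c(f,\xi)$.
Unless stated otherwise, we therefore take $R=k[[x_1,\dots,x_d]]$.
Then $E$ has the basis $\{x^{-\alpha}\mid\alpha\in\Z_{>0}^d\}$.
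For $\xi\ne0$, let $|\xi|$ be the largest $\sum\alpha_i$ such that $x^{-\alpha}$ occurs in $\xi$.
We have $|F\xi|=p|\xi|$, and $|z\xi|\le|\xi|-\ord z$ whenever $z\xi\ne0$.
Moreover,
\begin{equation}\label{socle}
w\xi\in k^\times\eps\quad\text{for some monomial $w$ of degree $|\xi|-d$}.
\end{equation}

Given a rational number $c>0$, put $\nu_n:=\up{p^nc}-1$.
The digits $\nu_n-p\nu_{n-1}$ lie in $[0,p-1]$, and they are eventually $p-1$ exactly when $c\in\Z[1/p]$.
Choose $q=p^b>1$ with $q(q-1)c\in\Z$, and put
\[
s:=qc-\nu_b\in(0,1],\qquad a:=(q-1)s\in\Z.
\]
For $f\in R$ and $\xi\in E$ we define, \emph{relative to $c$},
\[
\xi_n:=f^{\nu_n}F^n\xi,\qquad\eta:=\xi_b,\qquad T:=f^aF^b.
\]
Then $\xi_n=f^{\nu_n-p\nu_{n-1}}F\xi_{n-1}$ and $T^i\eta=\xi_{(i+1)b}$.
If $c=c(f,\xi)$, then Lemma \ref{basic} (4) gives $\xi_n\ne0$, $f\xi_n=0$ and $c(f,T^i\eta)=s$.

\subsection{Ultraproducts}
The following limit construction comes from \cite{BMS09}.

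\begin{lem}\label{limit}
Fix $d$ and $e$.
Let $(f_m,\xi^{(m)})$ be a sequence of pairs, defined over fields $k_m$, with $\m^{[p^e]}\xi^{(m)}=0$ and $\lim_m c(f_m,\xi^{(m)})=c>0$.
Then there is a pair $(f,\xi)$ with $\m^{[p^e]}\xi=0$ and $c(f,\xi)=c$, such that any first-order property of finitely many of its coefficients is shared by infinitely many $(f_m,\xi^{(m)})$.
\end{lem}

\begin{proof}
Let $k$ be the ultraproduct of the $k_m$ along a non-principal ultrafilter, and define $f$ and $\xi$ coefficientwise.
The last assertion is \L o\'s's theorem.
The vanishing of $f^jF^n\xi$ is a polynomial condition on finitely many coefficients.
So it holds if $j>p^nc$ and fails if $j<p^nc$.
Thus $f\ne0$, $\xi\ne0$ and $c(f,\xi)=c$.
\end{proof}

\section{Construction of accumulation points}

\begin{defn}
Let $c=c(f,\xi)$.
Since $|\xi_{n+1}|\le p|\xi_n|$, the sequence $|\xi_n|/p^n$ is non-increasing.
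We say that $(f,\xi)$ is \emph{of vertical type} if its limit is positive.
By \eqref{socle}, this agrees for $\xi=\eps$ with the definition in the introduction.
\end{defn}

For $j\ge1$ we consider the following condition on $(f,\xi)$, relative to $c$:
\[
(\mathrm B_j)\qquad fT^i\eta=0\ \text{ for }0\le i\le j,\quad\text{and}\quad T^{j+1}\eta\in\sum_{i=0}^jR\,T^i\eta.
\]
When $\m^{[p^e]}\xi=0$ for a fixed $e$, this is a first-order condition on finitely many coefficients.
The next lemma is close to \cite[Proposition 4.4]{Sat20}.

\begin{lem}\label{dichotomy}
Let $0\ne f\in\m$ and $0\ne\xi\in E$.
\begin{enumerate}
\item[(1)] If $(\mathrm B_j)$ holds relative to $c$, then so does $(\mathrm B_{j'})$ for every $j'\ge j$, and $c(f,\xi)\le c$.
\item[(2)] If $c=c(f,\xi)$ and $(f,\xi)$ is not of vertical type, then $(\mathrm B_j)$ holds for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $\sum_{i\le j}R\,T^i\eta$ is stable under $T$ and killed by $f$.
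Hence $fT^i\eta=0$ for all $i$, and both assertions follow.

(2) Take $\rho$ as in Lemma \ref{nilpotent} for $U=T$.
Suppose that $x_l^{q^\rho}T^{\rho+i}\eta\ne0$ for some $l$ and $i\ge0$.
This element is $T^\rho(x_lT^i\eta)$, so
\[
x_l^{q^j}T^{j+i}\eta=T^j(x_lT^i\eta)\ne0
\]
for all $j$.
Then $|T^{j+i}\eta|\ge q^j$, contrary to the assumption.
Therefore every $T^{\rho+i}\eta$ is killed by $\m^{[q^\rho]}$.
The elements $T^i\eta$ thus generate a module of finite length, which gives $(\mathrm B_j)$ for large $j$.
\end{proof}

\begin{prop}\label{perturb}
Let $(f,\xi)$ be of vertical type and $c=c(f,\xi)$.
For every large $n$ with $p\nmid\up{p^nc}$, there is $g\in\m$ such that
\[
g^{\up{p^nc}}F^n\xi\in k^\times\eps.
\]
Consequently $c<c(g,\xi)\le c+2p^{-n}$.
If $\xi=\eps$, then $\fpt(R;g)=\up{p^nc}/(p^n-1)$.
\end{prop}

\begin{proof}
Let $\delta:=\lim|\xi_n|/p^n>0$.
By \eqref{socle}, there is a monomial $w$ of degree $|\xi_n|-d=(\delta+o(1))p^n$ with $w\xi_n\in k^\times\eps$.
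On the other hand,
\[
\max_{i\le n-2}|F\xi_i|=(\delta+o(1))p^{n-1},\qquad|F\xi_{n-1}|=(\delta+o(1))p^n.
\]
For large $n$, it follows that $w$ kills $\xi$ and all $F\xi_i$ with $i\le n-2$, and that $w^2$ kills $F\xi_{n-1}$.

Put $g:=f+w$.
Induction on $i$ gives $g^{\nu_i}F^i\xi=\xi_i$ for $i\le n-1$.
Put $j:=\nu_n-p\nu_{n-1}$, so that $p\nmid j+1$.
Then
\[
g^{\nu_n+1}F^n\xi=(f+w)^{j+1}F\xi_{n-1}=f\xi_n+(j+1)w\xi_n\in k^\times\eps.
\]
By Lemma \ref{basic} (4), we get $p^nc(g,\xi)-\up{p^nc}=c(g,\eps)\in(0,1]$.
This implies the remaining assertions.
\end{proof}

The second part of the next proposition absorbs a boundary into the equation.

\begin{prop}\label{absorb}
Let $d\ge2$ and $0\ne t\in\TT^{(e)}_{d-1,p}$.
\begin{enumerate}
\item[(1)] There is a pair $(f,\xi)$ of vertical type in $d$ variables with $\m^{[p^e]}\xi=0$ and $c(f,\xi)=p^et$. In particular, $\TT^{(e)}_{d-1,p}\subseteq\TT^{(e)}_{d,p}$.
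\item[(2)] If $t\le p^{-e}$, then $t=\fpt(R;f)$ for some $f$ of vertical type in $d$ variables.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S=k[[x_1,\dots,x_{d-1}]]$, with maximal ideal $\n$, and let $R=S[[y]]$.
Put $P:=p^e$ and $c:=Pt$.
By assumption, there are $g\in\n$ and $h\in S$ such that, for every power $Q$ of $p$,
\[
g^jh^Q\in\n^{[PQ]}\iff j\ge cQ.
\]

(1) Take $f=g$ and $\xi=hF^e\eps$.
This pair is of vertical type because $y^{PQ-1}g^jh^Q\notin\m^{[PQ]}$ for $j<cQ$.

(2) Put $N:=\up{1/c}$ and $\theta:=Nc-1$.
Since $c\le1$, we have $0\le\theta<1$.
Define
\[
f:=g\,(h+y^P)^N.
\]
If $j\ge cQ$, then $Nj\ge Q$, and so $f^j\in(g^jh^Q,y^{PQ})\subseteq\m^{[PQ]}$.

If $j<cQ$, put $i:=\max\{Nj-Q,0\}\le\theta Q$.
The coefficient of $y^{Pi}$ in $f^j$ is $\binom{Nj}{i}g^jh^{Nj-i}$.
The binomial coefficient is $1$ modulo $p$ by Lucas's theorem, and $Nj-i\le Q$.
So this coefficient is not in $\n^{[PQ]}$, and
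\[
y^{PQ-1-Pi}f^j\notin\m^{[PQ]}.
\]
Hence $\fpt(R;f)=t$.
The exponent of $y$ is at least $(1-\theta)PQ-1$, so $f$ is of vertical type.
\end{proof}

\begin{cor}\label{acc}
The set $\TT^{(e)}_{d,p}$ satisfies the ascending chain condition.
\end{cor}

\begin{proof}
Replacing $f$ by $f^{p^e}$ divides its threshold by $p^e$.
Proposition \ref{absorb} (2) therefore gives $p^{-e}\TT^{(e)}_{d,p}\subseteq\TT_{d+1,p}$.
The latter set satisfies the ascending chain condition by \cite{Sat19}.
\end{proof}

\begin{thm}[Theorem \ref{intro criterion}]\label{criterion}
A real number $t>0$ lies in $\Acc(\TT^{(e)}_{d,p})$ if and only if $t\notin\Z[1/p]$ and $p^et=c(f,\xi)$ for a pair $(f,\xi)$ of vertical type in $d$ variables with $\m^{[p^e]}\xi=0$.
For $e=0$, this is also equivalent to condition \textup{(iii)} of Theorem \ref{intro criterion}.
\end{thm}

\begin{proof}
Put $c:=p^et$.
If $t\notin\Z[1/p]$, then $p\nmid\up{p^nc}$ for infinitely many $n$.
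So Proposition \ref{perturb} proves the ``if'' part and the implication (ii) $\Rightarrow$ (iii).
The numbers in (iii) exceed $t$ and converge to $t$, so (iii) implies (i).

Conversely, let $t$ be an accumulation point.
By Corollary \ref{acc}, there is a sequence as in Lemma \ref{limit} with $c(f_m,\xi^{(m)})>c$ for all $m$.
Let $(f,\xi)$ be its limit.
In particular, $c$ is rational.
If $c=j/p^n$, then $f^jF^n\xi=0$.
If $(f,\xi)$ is not of vertical type, then it satisfies some $(\mathrm B_j)$ relative to $c$.
Either condition passes to some $(f_m,\xi^{(m)})$ and gives $c(f_m,\xi^{(m)})\le c$, a contradiction.
\end{proof}

Combining this with Proposition \ref{absorb} (2), we obtain the following.

\begin{cor}\label{absorb cor}
If $t\in\TT^{(e)}_{d-1,p}\setminus\Z[1/p]$ and $t\le p^{-e}$, then $t\in\Acc(\TT_{d,p})$.
\end{cor}

\section{Reduction of the dimension}

The first step extends \cite[Lemma 4.6]{Sat20} to arbitrary denominators.

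\begin{prop}\label{localize}
Let $(f,\xi)$ be of vertical type, $c=c(f,\xi)$, and $q$ as in Subsection \ref{notation}.
Then there is a prime ideal $\p\ne\m$ containing $f$ such that $qc$ is an $F$-jumping number of $f$ in $R_\p$.
\end{prop}

\begin{proof}
Put $\sigma:=\tau(f^{s-})$ and $\tau:=\tau(f^s)$.
Since $qc=\nu_b+s$, it suffices by Lemma \ref{basic} (2) to show that $\sigma/\tau$ does not have finite length.
Suppose that $\m^M\sigma\subseteq\tau$.
Since $c(f,T^i\eta)=s$, we have $\tau T^i\eta=0$.
Thus $\sigma$ kills $x_l^MT^i\eta$ for all $l$ and $i$.
Lemma \ref{nilpotent} for $u=f^a$ gives
\[
x_l^{Mq^\rho}T^{\rho+i}\eta=T^\rho(x_l^MT^i\eta)=0.
\]
So $|T^i\eta|$ is bounded, which is impossible for a pair of vertical type.
\end{proof}

\begin{lem}\label{boundary}
Let $(S,\n)$ be a regular local ring, $0\ne g\in\n$ and $0<t\le\fpt(S;g)$.
Suppose that $p^nt$ is an $F$-jumping number of $g$ for some $n\ge0$.
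\begin{enumerate}
\item[(1)] If $t\in\Z_{(p)}$, then $t=\fpt(S;g)$.
\item[(2)] In general, $t=\fpt(S,\D;g)$ for a strongly $F$-regular pair $(S,\D)$ with coefficients in $\Z[1/p]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu_e:=\up{p^et}-1$ and $s_e:=p^et-\nu_e\in(0,1]$.
By Lemma \ref{basic}, $t$ is rational and $s_e$ is an $F$-jumping number for $e\ge n$.
If $t\in\Z_{(p)}$, then $s_e=t$ for infinitely many $e$.
This proves (1).

For (2) we may assume that $t<\fpt(S;g)$.
Choose $s$ with $s_e=s$ for infinitely many $e$.
By Krull's intersection theorem, there is $M$ such that
\[
\tau(g^{s-})\not\subseteq\tau(g^s)+\n^M.
\]
Choose $j/p^l$ strictly between $t$ and $\fpt(S;g)$.
For large $e$ we have
\[
(\n^{[p^e]}:g^{\nu_e})\subseteq(\n^{[p^e]}:g^{jp^{e-l}})=(\n^{[p^l]}:g^j)^{[p^{e-l}]}\subseteq\n^{[p^{e-l}]}\subseteq\n^M.
\]
Take such an $e$ with $s_e=s$.
Then
\[
\tau(g^{p^et-})=g^{\nu_e}\tau(g^{s-})\not\subseteq g^{\nu_e}\tau(g^s)+\n^{[p^e]}=\tau(g^{p^et})+\n^{[p^e]}.
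\]
By Matlis duality, some $\xi\in H^{\dim S}_\n(S)$ is killed by the right-hand side but not by the left-hand side.
Thus $\n^{[p^e]}\xi=0$ and $c(g,\xi)=p^et$, as required.
\end{proof}

\begin{thm}[Theorem \ref{intro main}]\label{main}
Let $d\ge2$ and $e\ge0$. Then
\[
\{0\}\cup\bigl(\TT^{(e)}_{d-1,p}\setminus\Z[1/p]\bigr)\subseteq\Acc(\TT^{(e)}_{d,p})\subseteq\{0\}\cup\bigl(\TT^{(\infty)}_{d-1,p}\setminus\Z[1/p]\bigr).
\]
\end{thm}

\begin{proof}
The thresholds $\fpt(R;x_1^m)=1/m$ accumulate at $0$.
The rest of the first inclusion follows from Proposition \ref{absorb} (1) and Theorem \ref{criterion}.

Let $t>0$ be an accumulation point.
By Theorem \ref{criterion}, $t\notin\Z[1/p]$ and $p^et=c(f,\xi)$ for a pair of vertical type with $\m^{[p^e]}\xi=0$.
Take $\p$ as in Proposition \ref{localize}.
Then $1\le\dim R_\p\le d-1$, the number $qp^et$ is an $F$-jumping number of $f$ in $R_\p$, and
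\[
t\le\fpt(R;f)\le\fpt(R_\p;f).
\]
Lemma \ref{boundary} (2) gives $t\in\TT^{(\infty)}_{d-1,p}$.
\end{proof}

\begin{cor}\label{Zp}
For $d\ge2$ and $e\ge0$, we have
\[
\Acc(\TT^{(e)}_{d,p})\cap\Z_{(p)}=(\TT_{d-1,p}\cap\Z_{(p)})\setminus\{1\}.
\]
\end{cor}

\begin{proof}
Lemmas \ref{basic} (3) and \ref{boundary} (1) give $\TT^{(\infty)}_{d-1,p}\cap\Z_{(p)}=\TT_{d-1,p}\cap\Z_{(p)}$.
Now apply Theorem \ref{main}, noting that $\Z_{(p)}\cap\Z[1/p]=\Z$.
\end{proof}

\section{An effective result}

This section uses neither ultraproducts nor the ascending chain condition.
We need the following theorem of Koll\'ar.

\begin{thm}[{\cite[Corollary 1.7]{Kol88}}]\label{kollar}
Let $I\subseteq k[Y_1,\dots,Y_n]$, with $n\ge2$, be generated by polynomials of degree at most $\delta$, none of degree $2$.
If $H\in\sqrt I$, then $H^{\delta^n}\in I$.
\end{thm}

Fix $q=p^b>1$ and $G\in R=k[[x_1,\dots,x_v]]$ with $G\notin\m^{[q]}$.
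Put
\[
I_n:=(\m^{[q^n]}:G^{(q^n-1)/(q-1)}).
\]
The flatness of Frobenius gives
\begin{equation}\label{recursion}
I_{n+1}=(I_n^{[q]}:G),\qquad I_{n+2}=(I_n^{[q^2]}:G^{q+1}).
\end{equation}
If $z^q\in I_{n+1}$, then $G\in(I_n:z)^{[q]}$, and so $(I_n:z)=R$.
Thus
\begin{equation}\label{roots}
z^q\in I_{n+1}\implies z\in I_n.
\end{equation}
In particular, $I_{n+1}\subseteq I_n$.
We write $\partial^{(\alpha)}$ for the Hasse derivatives, defined by $z(x+X)=\sum_\alpha\partial^{(\alpha)}(z)X^\alpha$.
For $S\subseteq\{1,\dots,v\}$, let $\fa_S$ be the ideal generated by the $\partial^{(\alpha)}G$ such that $\alpha\in[0,q-1]^v$ is supported on $S$.

\begin{lem}\label{slice}
Suppose that $v\ge1$ and that $\fa_S\subseteq I_2$ for every $S$ with $v-1$ elements.
Then $GF^b\eps\in k^\times\eps$.
\end{lem}

\begin{proof}
Choose $u$ with $uG\equiv(x_1\cdots x_v)^{q-1}$ modulo $\m^{[q]}$.
Fix $i$, and apply $\partial^{(\alpha)}$ with $\alpha_i=0$ and $\alpha_j=q-1$ for $j\ne i$.
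This operator is linear over the $q$-th powers, so it preserves $\m^{[q]}$.
The Leibniz rule and the hypothesis give $x_i^{q-1}\in I_2+\m^{[q]}$.
The ideal $\fc:=(x_1^{q-1},\dots,x_v^{q-1})$ therefore satisfies $\fc\subseteq I_2+\m\fc$.
By Nakayama's lemma, $\fc\subseteq I_2$.
Now \eqref{roots} gives $\m\subseteq I_1=\Ann(GF^b\eps)$.
\end{proof}

Let $r\ge0$, let $g_1,\dots,g_r\in\m$, and put $g:=g_1\cdots g_r$.
Assume that $g^{q-1}\notin\m^{[q]}$.
Then the $g_i$ form a regular sequence.
Indeed, if they lay in a prime $\p$ of height less than $r$, we would have $g^{q-1}\in\p^{[q]}R_\p\cap R=\p^{[q]}$.
By Fedder's criterion \cite{Fed83}, the rings $A=R/(g_1,\dots,g_r)$ obtained in this way are, up to completion and extension of a coefficient field, all the $F$-pure local complete intersections.
Moreover, for $f\in\m$ and any power $Q$ of $p$,
\begin{equation}\label{fedder}
\frac{j}{Q}\le\fpt(A;f)\le\frac{j+1}{Q},\quad\text{where }j=\max\{i\mid g^{Q-1}f^i\notin\m^{[Q]}\}.
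\end{equation}
Let $\TT_{d,p}[r]$ be the set of these thresholds with $\dim A=v-r\le d$.
Thus $\TT_{d,p}[0]=\TT_{d,p}$.
In a minimal presentation we have $g_i\in\m^2$, which forces $r\le d$.
So $\TT_{d,p}[d]$ accounts for all $F$-pure complete intersections of dimension $d$.

\begin{thm}[Theorem \ref{intro effective}]\label{effective}
Let $d\ge2$ and $r\ge0$, and let $t=a/(q-1)$ for an integer $0<a<q-1$. Put
\[
N:=2(r+1)(r+2)\,q^{2(d+r-1)}.
\]
If $\TT_{d,p}[r]$ meets $(t,t+q^{-N}]$, then $t\in\TT_{d-1,p}[r]$.
\end{thm}

\begin{proof}
For a tuple $(g_1,\dots,g_r,f)$ of power series without constant terms, put $G:=g^{q-1}f^a$.
If $GF^b\eps\in k^\times\eps$, then iteration gives $g^{q^n-1}f^{t(q^n-1)}F^{nb}\eps\in k^\times\eps$ for all $n$.
By \eqref{fedder},
\begin{equation}\label{exact}
GF^b\eps\in k^\times\eps\implies\fpt(A;f)=t.
\end{equation}

Suppose that $t\notin\TT_{d-1,p}[r]$ and that $t<\fpt(A;f)\le t+q^{-N}$.
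After adding variables, we may assume that $v=d+r$.
By \eqref{fedder}, the first inequality gives $G\notin\m^{[q]}$.
The second gives $f^q\in I_N$, since otherwise $\fpt(A;f)\ge t+(q-t)q^{-N}$.
By \eqref{roots}, $f\in I_{N-1}$.
Clearly $g_1,\dots,g_r\in I_{N-1}$ as well.

\smallskip
\noindent\emph{Claim.} Let $S$ have $l$ elements, where $1\le l\le v-1$, and put $L:=(r+1)(r+2)q^{2l}$.
If $\fa_S\not\subseteq I_n$ and $n+L\le N-1$, then $\fa_{S\setminus\{i\}}\not\subseteq I_{n+L+2}$ for some $i\in S$.
\smallskip

Consider $r+1$ power series in the variables $(X_i)_{i\in S}$, modulo $(X)^{[q^2]}$, with indeterminate coefficients.
There are $(r+1)q^{2l}$ indeterminates.
Form $\widetilde G$ from these series in the same way as $G$.
Let $I$ be the ideal generated by their $r+1$ constant terms and by the coefficients of
\[
\widetilde G^{\,q+1}\,\partial^{(\alpha)}\widetilde G\ \bmod (X)^{[q^2]},
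\]
for all $\alpha\in[0,q-1]^S$ having a zero entry.
The non-zero generators have degree $1$ or $(r(q-1)+a)(q+2)$.
Since $1\le a\le q-2$, the latter number lies between $5$ and $q^{r+2}$.

For $\beta\in[0,q-1]^S$, let $H_\beta$ be the coefficient of $X^\beta$ in $\widetilde G$.
If some $H_\beta$ were non-zero at a zero of $I$, then Lemma \ref{slice} and \eqref{exact} would give $t\in\TT_{d-1,p}[r]$.
Hence $H_\beta\in\sqrt I$, and Theorem \ref{kollar} gives
\begin{equation}\label{null}
H_\beta^{q^L}\in I.
\end{equation}

Suppose that the claim is false.
Put $B:=R/I_{n+L}$ and consider the ring homomorphism
\[
\theta\colon R\longrightarrow B[[X_i\mid i\in S]],\qquad z\longmapsto\sum_{\alpha\in\N^S}\partial^{(\alpha)}(z)X^\alpha.
\]
It commutes with the Hasse derivatives in the variables indexed by $S$.
It sends $I_{n+L}$ into $(X)$, and so it sends $I_{n+L}^{[q^2]}$ into $(X)^{[q^2]}$.
If $\alpha\in[0,q-1]^S$ has a zero entry, then $\partial^{(\alpha)}G\in I_{n+L+2}$, and hence $G^{q+1}\partial^{(\alpha)}G\in I_{n+L}^{[q^2]}$ by \eqref{recursion}.
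Also $g_1,\dots,g_r,f\in I_{n+L}$.
Therefore the coefficients of $\theta(g_1),\dots,\theta(g_r),\theta(f)$ form a $B$-valued zero of $I$.
At this point $H_\beta$ takes the value $\partial^{(\beta)}G$.
By \eqref{null}, we have $(\partial^{(\beta)}G)^{q^L}\in I_{n+L}$, and so $\partial^{(\beta)}G\in I_n$ by \eqref{roots}.
This contradicts $\fa_S\not\subseteq I_n$ and proves the claim.

\smallskip
Since $\fpt(A;f)\ne t$, Lemma \ref{slice} and \eqref{exact} give a set $S$ with $v-1$ elements such that $\fa_S\not\subseteq I_2$.
As $q\ge3$ and $v\ge2$, we have
\[
2+\sum_{l=1}^{v-1}\bigl((r+1)(r+2)q^{2l}+2\bigr)\le2v+\frac9{16}N\le N-1.
\]
So we can apply the claim $v-1$ times, and we obtain $\fa_\emptyset\not\subseteq I_{N-1}$.
But $\fa_\emptyset=(G)\subseteq(f)\subseteq I_{N-1}$, a contradiction.
\end{proof}

\section{The case of small numerators}

By the formula of Smith and Vraciu for generic forms \cite{SV23}, an admissible fraction $a/D$ is an $F$-pure threshold in $a$ variables.
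We show that logarithmically many variables suffice.
As in \cite{HTW20}, we use a generic element of a monomial ideal.

\begin{prop}\label{chain}
Let $t$ be admissible.
Suppose that there are non-negative numbers $t_0=t,t_1,\dots,t_n=0$ and integers $c_{ji}\ge0$ such that
\[
t_j+1=\sum_{0\le i<j}c_{ji}t_i\qquad(1\le j\le n).
\]
Then $t\in\TT_{n,p}$.
\end{prop}

\begin{proof}
Define monomial ideals of $R=k[[x_1,\dots,x_n]]$ and non-negative integers by $\fa_n:=0$, $w_n:=1$ and
\[
\fa_i:=\prod_{j>i}\bigl((x_j)+\fa_j\bigr)^{c_{ji}},\qquad w_i:=\sum_{j>i}c_{ji}w_j\qquad(0\le i<n).
\]
Let $f$ be a linear combination of the monomial generators of $\fa_0$ whose coefficients are algebraically independent over $\F_p$.
Give $x_j$ the weight $w_j$.
Then every monomial of $\fa_i$ has weight at least $w_i$.
Multiplying the $j$-th relation by $w_j$ and summing, we get $w_1+\dots+w_n=w_0t$.
So $w_0>0$, and $f^j\in\m^{[p^m]}$ whenever $j\ge p^mt$.
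Thus $\fpt(R;f)\le t$.

Put $\nu_m:=\up{p^mt}-1$.
For each $m\ge0$ we construct integers $l_1,\dots,l_n\ge1$ and numbers $s_0,\dots,s_n$ such that
\[
s_0=p^mt-\nu_m,\qquad s_n=0,\qquad s_j\ge t_j,\qquad s_j+l_j=\sum_{i<j}c_{ji}s_i\quad(j\ge1).
\]
For $m=0$, take $l_j=1$ and $s_j=t_j$.
To pass to $m+1$, put $e_0:=\nu_{m+1}-p\nu_m$ and $s_0':=ps_0-e_0$.
By admissibility, $s_0'\ge t$.
For $j=1,\dots,n$ in turn, put
\[
u_j:=\sum_{i<j}c_{ji}e_i,\qquad v_j:=\min\{u_j,pl_j-1\},\qquad e_j:=u_j-v_j,
\]
and let $l_j':=pl_j-v_j$ and $s_j':=ps_j-e_j$.
Then $l'_j\ge1$ and $s_j'+l_j'=\sum_{i<j}c_{ji}s_i'$.
If $e_j=0$, then $s_j'=ps_j\ge t_j$.
Otherwise $l_j'=1$, and $s_j'\ge\sum_{i<j}c_{ji}t_i-1=t_j$.
In particular $-e_n=s_n'\ge0$, so $e_n=s'_n=0$.
This completes the construction.

At each step we have $x_1^{v_1}\cdots x_n^{v_n}\in\fa_0^{e_0}$.
To see this, expand $\fa_0^{e_0}$ and use the inclusions $((x_j)+\fa_j)^{u_j}\supseteq x_j^{v_j}\fa_j^{e_j}$ for $j=1,\dots,n$ in turn, the last with $e_n=0$.
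So this monomial is divisible by a product of $e_0$ generators of $\fa_0$.
Let $M_i$ be such a product for the $i$-th step.
The successive values of $e_0$ are the digits of $\nu_m$.
By Lucas's theorem and the independence of the coefficients, the monomial $\prod_{i=1}^mM_i^{p^{m-i}}$ occurs in $f^{\nu_m}$.
It divides $\prod_jx_j^{p^m-l_j}$, where the $l_j$ belong to the stage $m$.
Hence $f^{\nu_m}\notin\m^{[p^m]}$ for all $m$, and $\fpt(R;f)\ge t$.
\end{proof}

\begin{cor}\label{log}
Let $t=a/D$ be admissible and $r\ge1$ be an integer.
If $a\le\up{1/t}^r$, then $t\in\TT_{2r,p}$.
\end{cor}

\begin{proof}
Put $K:=\up{1/t}\ge2$.
We first find a sequence $\mu_1=1,\dots,\mu_n=a$ with $n\le2r$ in which each term is $1$ plus a sum of at most $K$ earlier terms, repetitions allowed.
If $a\le K$, two terms suffice.
Otherwise write $a=K\mu+u$ with $1\le u\le K$ and $1\le\mu<K^{r-1}$.
By induction on $r$, there is such a sequence for $\mu$.
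Append $K\mu+1$ and, if $u>1$, the term $a=1+(K\mu+1)+(u-2)\mu_1$.

Write $\mu_j=1+\sum_{1\le i<j}c_{ji}\mu_i$ with $\sum_ic_{ji}\le K$.
Let $a_j\in[0,a-1]$ be the residue of $-\mu_jD$ modulo $a$, so that $a_n=0$.
The integer
\[
a_j+D-\sum_{1\le i<j}c_{ji}a_i
\]
is divisible by $a$ and is at least $D-Ka>-a$.
So it equals $c_{j0}a$ with $c_{j0}\ge0$.
Now apply Proposition \ref{chain} with $t_j=a_j/D$ for $j\ge1$.
\end{proof}

\begin{cor}[Theorem \ref{intro explicit}]\label{explicit}
Let $t=a/D\in(0,1)$ be in lowest terms, and write $D=p^em$ with $p\nmid m$.
\begin{enumerate}
\item[(1)] If $t\in\Acc(\TT_{2,p})$, then $m>1$ and $a\le p^e$. The converse holds if $D\ge pa^2$.
\item[(2)] If $t\in\Acc(\TT_{d,p})$, then $m>1$ and $t$ is admissible. The converse holds if $d\ge3$ and $a\le\up{1/t}^{\down{(d-1)/2}}$, and then $t\in\TT_{d-1,p}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The non-zero elements of $\TT^{(n)}_{1,p}$ are the numbers $j/(p^nM)$ with $1\le j\le p^n$ and $M\ge1$.
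If $t$ is an accumulation point, then Theorem \ref{main} gives $m>1$ and $Mt\in\Z[1/p]\cap(0,1]$ for some $M$.
So $m$ divides $M$, and $a/p^e=mt\le1$.

Conversely, let $p^n$ be the least power of $p$ with $p^n\ge a$.
Then $p^n$ divides $D$, so $t\in\TT^{(n)}_{1,p}$.
Since $p^nt<pa^2/D\le1$, Corollary \ref{absorb cor} applies.

(2) By Theorem \ref{criterion}, we have $m>1$ and $t=\fpt(R;f)$ for some $f$.
Each $p^nt-\up{p^nt}+1$ is an $F$-jumping number of $f$, so $t$ is admissible.
The converse follows from Corollary \ref{log} and Theorem \ref{main}.
\end{proof}

\begin{eg}\label{example}
Let $p=14l+11>64$, for instance $p=67$, and let $t:=(p-1)/(7p)$.
Clearly $t\in\TT^{(1)}_{1,p}\setminus\Z[1/p]$.
We show that $t$ is an isolated point of $\TT_{2,p}$.

Put $f:=x^{14}+y^{14}+x^9y^7$ and $\zeta:=f^{2l+1}F\eps$.
A term $x^{-u}y^{-v}$ of $\zeta$ which uses $x^9y^7$ exactly $i$ times satisfies
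\[
u+v=8-2i,\qquad u\equiv11-9i\pmod{14}.
\]
There is no such term with $i=0$.
For $i=1$ there is only $x^{-2}y^{-4}$, whose coefficient is non-zero because $2l+1<p$.
So $|\zeta|=6$ and $c(f,\zeta)\le6/14$.

The powers of $p$ are $1$, $4$ or $2$ modulo $7$, so $1/7$ and $2/7$ add without carrying in base $p$.
Hence $(x^{14}+y^{14})^jF^n(x^{-2}y^{-4})\ne0$ for $j=\down{p^n/7}+\down{2p^n/7}$.
Up to a non-zero scalar, this is the part of highest pole order of $f^jF^n\zeta$.
Therefore $c(f,\zeta)=3/7$, and $\fpt(R;f)=(2l+1+3/7)/p=t$.

Suppose now that $f'$ is of vertical type with threshold $t$.
By Proposition \ref{localize}, $f'$ has an irreducible factor $h$ whose multiplicity $M$ satisfies $Mt\in\Z[1/p]$.
Since $Mt\le1$, we get $M=7$.
Write $f'=h^7g$.
If $h\in\m^2$, then $h\in(x^2)+\m^3$ in suitable coordinates, because $h$ is irreducible.
The weights $(3,2)$ then give $t\le5/42$.
Otherwise we may assume that $h=x$.
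If $\ord g(0,y)\ge8$, then the weights $(8,1)$ give $t\le9/64$.
If $\ord g(0,y)=i\le7$, then $x^{7j}y^{ij}$ occurs in $(f')^j$, and so $t\ge1/7$.
All three cases contradict $9/64<t<1/7$.
By Theorem \ref{criterion}, $t\notin\Acc(\TT_{2,p})$.
\end{eg}

\section{Decidability}

Let $t\in(0,1)\setminus\Z[1/p]$ be rational.
We use the notation of Subsection \ref{notation} relative to $c=t$, with $\xi=\eps$.

\begin{lem}\label{certificate}
An element $f\in\m$ is of vertical type with threshold $t$ if and only if there are ideals $J,\fb\subseteq R$, an index $l$ and a power $Q=q^n>1$ such that, with $u:=x_lf^{a(Q-1)/(q-1)}$,
\begin{enumerate}
\item[(1)] $f\in J$, $f^aJ\subseteq J^{[q]}$ and $J\eta=0$;
\item[(2)] $\fb\subseteq(u\fb)^{[1/Q]}$ and $\fb\eta\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $U:=uF^{nb}$, so that $U^j=x_l^{(Q^j-1)/(Q-1)}T^{nj}$.
Assume (1) and (2).
By (1), the submodule of $E$ killed by $J$ is stable under $T$.
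So $fT^i\eta=0$ for all $i$, and $\fpt(R;f)\le t$.
By (2) and \eqref{adjoint}, $\fb\zeta\ne0$ implies $\fb U\zeta\ne0$.
So $U^j\eta\ne0$ for all $j$.
Hence $f$ has threshold $t$ and is of vertical type.

Conversely, $J:=\bigcap_i\Ann(T^i\eta)$ satisfies (1), because Frobenius powers commute with intersections.
Take $\delta>0$ with $|T^i\eta|\ge\delta q^i$ for all $i$, and take $Q$ with $d/(Q-1)<\delta$.
By \eqref{socle}, for every large $j$ we have $U^j\eta\ne0$ for some choice of $l$.
One choice works for infinitely many $j$, hence for all $j$.
Let $\fb$ be the ideal $\sigma$ of Lemma \ref{nilpotent} for this $U$.
Then $\fb\eta\ne0$, and
\[
(u\fb)^{[1/Q]}\zeta=0\iff\fb U\zeta=0\iff\fb\zeta=0.
\]
Matlis duality gives $(u\fb)^{[1/Q]}=\fb$.
\end{proof}

\begin{thm}[Theorem \ref{intro algorithm}]\label{algorithm}
Given $p$, $d$ and a rational number $t$, one can decide whether $t\in\Acc(\TT_{d,p})$.
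\end{thm}

\begin{proof}
By Theorem \ref{criterion}, we may assume that $t\in(0,1)\setminus\Z[1/p]$.
The first-order theory of algebraically closed fields of characteristic $p$ is complete and decidable.
We give two computable lists of sentences in this theory.
The first contains a true sentence exactly when $t$ is not an accumulation point, and the second exactly when it is one.
Testing the two lists alternately then decides the question.

The $j$-th sentence of the first list says that every $f\in\m$ with $T^i\eta\ne0=fT^i\eta$ for $0\le i\le j$ satisfies $(\mathrm B_j)$.
If it is true, then Lemma \ref{dichotomy} (1) shows that $\TT_{d,p}$ does not meet $(t,\up{q^{j+1}t}/q^{j+1}]$.
By Corollary \ref{acc}, $t$ is not an accumulation point.
If all these sentences are false, choose counterexamples $f_j$.
Their thresholds converge to $t$.
Their limit $f$ in Lemma \ref{limit} satisfies no $(\mathrm B_i)$, since otherwise some $f_j$ with $j\ge i$ would satisfy $(\mathrm B_i)$, and hence $(\mathrm B_j)$.
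So $f$ is of vertical type by Lemma \ref{dichotomy} (2), and $t$ is an accumulation point.

For the second list, fix $l$, $Q$ and the numbers of generators of $J$ and $\fb$.
The conditions of Lemma \ref{certificate} then amount to the solvability in $k[[x]]$ of a finite system of polynomial equations over $\F_p[x]$.
Indeed, $(u\fb)^{[1/Q]}$ is generated by the elements $w_\alpha$ in the expansions $uz=\sum_{\alpha\in[0,Q-1]^d}w_\alpha^Qx^\alpha$, where $z$ runs through generators of $\fb$ (\cite[Proposition 2.5]{BMS08}).
The condition $J\eta=0$ means that $f^{\nu_b}J\subseteq\m^{[q]}$.
The condition $\fb\eta\ne0$ means that $(x_1\cdots x_d)^{q-1}\in f^{\nu_b}\fb+\m^{[q]}$.

By Artin's approximation theorem \cite[Theorem 1.10]{Art69}, a system which is solvable in $k[[x]]$ is solvable in the henselization of $k[x]_{(x)}$.
It is then solvable in a ring $k[x,z_1,\dots,z_h]/(P_1,\dots,P_h)$, where the $P_i$ vanish at the origin and $\det(\partial P_i/\partial z_j)$ does not.
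Conversely, such a ring admits a $k[x]$-algebra homomorphism to $k[[x]]$ by Hensel's lemma.
Once $h$ and the degrees of all the polynomials involved are bounded, the existence of such a ring and such a solution is a first-order sentence.
We let all these parameters vary to obtain the second list.
It has the required property by Theorem \ref{criterion} and Lemma \ref{certificate}.
\end{proof}

\end{document}
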